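\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bR}{\mathbb R}\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}\newcommand{\wR}{\widetilde R}
\newcommand{\wt}{\operatorname{wt}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{On the equations of stable quasiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a stable quasiabelian variety of toric rank $r$ the divisor $n\Theta$ is shown to be normally generated for $n\ge\max(3,r-1)$, and its ideal to be generated by quadrics for $n\ge\max(15,r-1)$. The first bound is optimal for every $r$, the second for $r\ge16$. Linear upper and lower bounds for property $N_p$ are obtained.
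\end{abstract}
\maketitle

\section*{Introduction}

After a finite base change, a one-parameter family of principally polarized abelian varieties of dimension $g$ has a canonical limit $(P,\Theta)$, constructed by Alexeev and Nakamura \cite{AN}. The variety $P$ is called a stable quasiabelian variety (SQAV). They proved that the powers of $\cL=\cO(\Theta)$ have the same cohomology as in the smooth case, and that $\cL^n$ is very ample for $n\ge 2g+1$ \cite[4.7]{AN}.

This paper is about the equations of these embeddings. Recall that an ample line bundle has property $N_0$, or is normally generated, if its section ring is generated in degree one; it is then very ample. Property $N_1$ asks in addition that the ideal be generated by quadrics, and $N_p$ that the first $p-1$ modules of syzygies of these quadrics be generated by linear ones. Let $r\le g$ be the toric rank of $P$, and assume $r\ge1$. We prove the following in every characteristic.
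\begin{enumerate}
\item $\cL^n$ is normally generated for $n\ge\max(3,r-1)$ (Theorem \ref{N0}).
\item $\cL^n$ has property $N_1$ for $n\ge\max(15,r-1)$ (Theorem \ref{N1}).
\item $\cL^n$ has property $N_p$ for $n\ge\min(2r+p+1,\,r+2p+2)$ (Theorem \ref{Np}).
\item Let $n(r,p)$ be the least integer from which on $\cL^n$ has property $N_p$ on all SQAVs of toric rank $r$. Then $n(r,p)\ge\max(p+3,\,r-1+\lfloor p/2\rfloor)$ (Theorem \ref{lower}).
\end{enumerate}
Thus
\[
n(r,0)=\max(3,r-1),\qquad n(r,1)=r-1\ \ (r\ge16),\qquad n(1,p)=p+3 .
\]
Moreover, $n(r,p)-p$ is bounded for fixed $r$, and $n(r,p)-r$ is bounded for fixed $p$. We do not determine $n(r,p)$ in the remaining cases, and do not know whether (4) is always an equality.

For abelian varieties, normal generation of $\cL^3$ is due to Koizumi and Sekiguchi \cite{Ko,Se}. Kempf \cite{Ke} treated equations and syzygies, and the bound $p+3$ was proved by Pareschi \cite{Pa} and, in all characteristics, by Caucci \cite{Ca}. On a toric variety of dimension $r$ the $(r-1)$-st power of an ample bundle is normally generated \cite{EW,BGT}; for quadrics and syzygies see \cite{Og1,Og2,HSS}. Very ampleness on compactified Jacobians was studied by Esteves \cite{Es}. We know of no earlier results on the equations of general SQAVs.

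The abelian and toric theorems do not simply combine. The components of $P$ are glued to themselves and to each other, so a product of two theta functions consists of the expected monomial and of other terms, indexed by periods. Most of our work goes into removing these terms.

\section{Splittings in Delaunay decompositions}

\begin{notation}
Let $X\simeq\bZ^r$ carry a positive definite form, written $x\cdot y$. A \emph{cell} is a cell of its Delaunay decomposition. Thus it is the convex hull of the zeros in $X$ of a function $\varphi(x)=\|x-\alpha\|^2-\mathrm{const}$ which is nonnegative on $X$. All its lattice points are vertices.

The Delaunay decomposition $\cT$ of a general nearby form $B'$ is a triangulation refining the given decomposition \cite{Vo}. Let $h$ be the function on $X_\bR$ which equals $B'(v,v)$ at $v\in X$ and is affine on the simplices of $\cT$. It is convex, and these simplices are its domains of linearity \cite[1.8]{AN}.
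\end{notation}

\begin{defn}
A \emph{real weight} of degree $d>0$ is a pair $z=(d,x)\in\bR\oplus X_\bR$. It is a \emph{weight} if $d\in\bZ$ and $x\in X$. Its \emph{carrier} is the cell containing $x/d$ in its relative interior; its \emph{simplex} is defined likewise using $\cT$. Put $h(z)=d\,h(x/d)$, and $T_yz=(d,x+dy)$ for $y\in X$.

Real weights are \emph{cellmates} if they lie in the cone $C(\sigma)$ over $\{1\}\times\sigma$ for one cell $\sigma$. The carrier of their sum is then the smallest cell containing their carriers. We write $f\preceq z$ if $f$ and $z-f$ lie in one $C(\sigma)$.

A \emph{monomial} is a product $m=\xi_{v_1}\cdots\xi_{v_d}$ of variables indexed by $X$. It has support $\{v_i\}$, weight $\wt m=\sum(1,v_i)$, and translates $T_ym$. It is \emph{cellular} if its support lies in a cell.
\end{defn}

\begin{lem}\label{angles}
\textup{(i)} If $u,v,v'$ are vertices of a cell, then $(v-u)\cdot(v'-u)\ge0$. In case of equality $v+v'-u$ is a vertex of that cell.

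\textup{(ii)} Let $a,b,y\in X$. If $a+y$ and $b$ lie in one cell, then $y\cdot(b-a)\ge0$. In particular, if $S\subset X$ and $S+y$ lie in one cell, then $y\perp S-S$.
\end{lem}
\begin{proof}
The two products equal $\frac12\varphi(v+v'-u)$ and $\frac12(\varphi(a)+\varphi(b+y))$.
\end{proof}

Expand a weight $z$ in the vectors $(1,v)$, where $v$ runs over the vertices of its simplex. Separating fractional and integral parts gives
\begin{equation}\label{box}
z=w+\wt m,\qquad w=\sum w_v(1,v),\quad 0\le w_v<1 .
\end{equation}
Put $\supp w=\{v: w_v>0\}$. The next lemma improves by one the usual toric estimate for $\deg w$.

\begin{lem}\label{height}
If $w\ne0$, then $3\le\deg w\le|\supp w|-3\le r-2$.
\end{lem}
\begin{proof}
Degree $1$ is impossible because lattice points are vertices. If $w=(2,x)$, the reflection in $x/2$ preserves $\cT$, hence also the simplex of $w$. A centrally symmetric simplex has at most two vertices, which gives $\deg w<2$. So $\deg w\ge3$. Now apply this to $\sum_{v\in\supp w}(1-w_v)(1,v)$.
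\end{proof}

\begin{defn}
A \emph{splitting of type $(a,b)$} is an expression $z=z_1+z_2$ by weights of degrees $a,b$ which are cellmates.
\begin{enumerate}
\item It is \emph{rigid} if $T_yz_1$ and $z_2$ are cellmates only for $y=0$.
\item It is \emph{linked} along a cell $\tau$ if there are real weights $f_1\preceq z_1$ and $f_2\preceq z_2$, both with carrier $\tau$ and of degree $>1$.
\item It is \emph{monomially linked} if, in addition, $z_1$ is the weight of a cellular monomial whose support meets $\tau$.
\end{enumerate}
The first two notions are symmetric in $z_1,z_2$.
\end{defn}

\begin{exmp}\label{square}
Let a cellular monomial be divisible by $(\xi_u\xi_v)^2$, where $u=v$ is allowed. Then its weight has monomially linked splittings of all types with $a,b\ge2$: put $\xi_u\xi_v$ into both parts.
\end{exmp}

\begin{lem}\label{split}
Let $a\ge4$, $a(a-2)>r+1$ and $b\ge\max(2,r-1)$. Let $z$ be a weight of degree $a+b$, written as in \eqref{box}. If $w\ne0$ or $a+b\ge r+4$, then $z$ has a monomially linked splitting of type $(a,b)$.
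\end{lem}
\begin{proof}
At most $r+1$ exponents of $m$ are odd, so for $w=0$ Example \ref{square} applies. Let $w\neq0$ and $e=\deg w\le b-1$. We take $z_1=\wt m_1$ for a divisor $m_1$ of $m$ of degree $a$. Let $S$ be the set of vertices occurring in both $z_1$ and $z_2=z-z_1$. It suffices that the coefficients of each $z_i$ on $S$ have sum $>1$.

Suppose $\xi_u^2\mid m$. If $m/\xi_u^2$ involves a vertex $v\in\supp w$, choose $m_1$ with $\xi_u\xi_v\mid m_1\mid m/\xi_u$. The two sums are at least $2$ and $1+w_v$. Otherwise $m/\xi_u^2$, which has degree $a+b-e-2$, involves at most $r-2-e$ vertices by Lemma \ref{height}. Hence $e\le r-3\le b-2$, and some $\xi_v^2$ divides $m/\xi_u^2$. Choose $m_1$ with $\xi_u\xi_v\mid m_1\mid m/(\xi_u\xi_v)$.

Suppose $m$ is squarefree. Its support misses at most $r+1-(a+b-e)\le e+2-a$ vertices of the simplex, so $\sum_{v\in\supp m}w_v\ge a-2$. Let $m_1$ consist of the $a$ variables of $m$ with the largest $w_v$. These $w_v$ have sum at least $a(a-2)/(r+1)>1$. In particular two of them are positive, and both sums exceed $1$.
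\end{proof}

Two further lemmas are needed to reach the optimal bound in low rank. In both, $n\ge\max(3,r-1)$, the monomial $m$ is cellular of degree $2n$, and splittings have type $(n,n)$.

\begin{lem}\label{dependent}
If $\supp m$ is affinely dependent, then $z=\wt m$ has a linked or a rigid splitting.
\end{lem}
\begin{proof}
Take a minimal relation $\sum_{I}\alpha_v(1,v)=\sum_{J}\alpha_v(1,v)$ on $\supp m$, with $I,J$ disjoint, $\alpha_v>0$ and $\max\alpha_v=1$. Each side has at least two terms, so their common value $f$ has degree $>1$. If $|I|,|J|\le n$, put $I$ into $z_1$ and $J$ into $z_2$, and take $f_1=f_2=f$.

Otherwise, since $|I|+|J|\le r+2\le n+3$, we may assume $|J|=2$ and $|I|=r=n+1$. The carrier $\sigma$ of $f$ then has dimension $r$. It is also the carrier of the midpoint $c\in\frac12X$ of $J$, so it is symmetric about $c$. We have $z=2(1,c)+\sum_{i=1}^{2n-2}(1,u_i)$ with vertices $u_i$ of $\sigma$. Assume that $z$ has no linked splitting.

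Put the origin at $c$, and let $|\cdot|_\sigma$ be the norm with unit ball $\sigma$. For a set $K$ of $n$ indices let $z_2=\sum_{K}(1,u_i)=n(1,u_K)$ and $z_1=z-z_2$. The condition $\mu(1,u_K)\preceq z_1$ reads
\[
\Big|\sum_{i\notin K}u_i-\mu u_K\Big|_\sigma\le n-\mu .
\]
It holds for $\mu=1$ and fails for all $\mu>1$, so it is an equality at $\mu=1$. Hence there is a linear form $\ell_K$, with $|\ell_K|\le1$ on $\sigma$, such that $\ell_K(u_i)$ is $-1$ for $i\in K$ and $1$ for $i\notin K$. These sign vectors span $\bR^{2n-2}$. Therefore $2n-2\le r$, that is, $n=3$ and $r=4$.

Use the four functions $(1+\ell_K)/2$ as affine coordinates. Then $\sigma\subset[0,1]^4$, the $u_i$ are the coordinate vectors, and $c=\frac12\sum u_i$. Each $z_1$ above has carrier $\sigma$. So if none of the four splittings is rigid, there are $0\ne y_i\in X$ with $u_j+y_i\in\sigma$ for all $j\ne i$. Staying inside the cube forces $y_i=t_iu_i$ with $0<t_i\le1$.

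By Lemma \ref{angles}(ii) all products $u_i\cdot u_j$, $i\ne j$, have one value $\gamma$. By Lemma \ref{angles}(i), $y_i\cdot y_j\ge0$, so $\gamma\ge0$. The point $c$ is the circumcenter of $\sigma$, and $\|u_j+y_i-c\|=\|u_j-c\|$ gives $\gamma=(t_i-1)\|u_i\|^2$. Thus $\gamma=0$ and $t_i=1$. All corners of the cube are now lattice points on the sphere, so $\sigma$ is the cube. But then $z=\wt(\xi_0^4\xi_{2c}^2)$, and Example \ref{square} gives a contradiction.
\end{proof}

\begin{lem}\label{independent}
Let $m=\xi_0^c\xi_{v_1}\cdots\xi_{v_l}$ with $c\in\{2,3\}$ and linearly independent $v_i$. Assume that $\wt m$ has no linked splitting. Then $m=m_1m_2$, with $m_i$ of degree $n$ and divisible by $\xi_0$, so that $D=\wt m_2-\wt m_1\in X$ has the following property. If $y=b-a\ne0$ with $a\in\supp m_1$, $b\in\supp m_2$, and $(T_ym_1)m_2$ is cellular, then $2y\cdot D<n\|y\|^2$.
\end{lem}
\begin{proof}
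Put $g_{ij}=v_i\cdot v_j\ge0$. Among the factorizations with $\xi_0$ in both factors take one with $\|D\|$ minimal, and suppose that $y=b-a$ violates the inequality. Exchanging $\xi_a$ and $\xi_b$ replaces $D$ by the shorter vector $D-2y$, so the exchange must deprive one factor of $\xi_0$. By symmetry we may assume $a=0$, $\xi_0^2\nmid m_1$ and $y=v_1$.

By both parts of Lemma \ref{angles}, $v_1$ is orthogonal to $\supp m_1$. Since $2n-c=l\le n+1$, the monomial $m_2/(\xi_0^{c-1}\xi_{v_1})$ has degree $n-c\le1$. It is not $1$, as otherwise $y\cdot D=\|y\|^2$. Call it $\xi_{v_2}$. Then $n=c+1$ and $2g_{12}\ge(n-2)g_{11}>0$.

If $n=4$, Lemma \ref{angles}(i) at the vertex $v_1$ shows that $v_2-v_1$ is a vertex of the carrier. Replacing $\xi_0\xi_{v_2}$ by $\xi_{v_1}\xi_{v_2-v_1}$, we are in Example \ref{square}, which is excluded.

So $n=3$, $m_1=\xi_0\xi_{v_3}\xi_{v_4}$ and $g_{13}=g_{14}=0$. If $g_{34}=0$, we could replace $\xi_{v_1}\xi_{v_3}\xi_{v_4}$ by $\xi_0^2\xi_{v_1+v_3+v_4}$, which is again excluded. Thus $g_{34}>0$. Minimality of $\|D\|$ gives $g_{23},g_{24}\ge g_{12}+g_{34}>0$, and we may assume $g_{24}\le g_{23}$.

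Now take instead $m_1=\xi_0\xi_{v_1}\xi_{v_3}$ and $m_2=\xi_0\xi_{v_2}\xi_{v_4}$. By Lemma \ref{angles}(ii), a vector $y$ as in the statement has products $\le0$ with $v_1,v_3$ and $\ge0$ with $v_2,v_4$. Of the eight nonzero differences $b-a$, this leaves only $y=v_4-v_3$. For it, $y\cdot D=\|y\|^2+g_{24}-g_{23}\le\|y\|^2$.
\end{proof}

\section{Theta functions}

\begin{setup}\label{setup}
Let $(P,\cL)$ be an SQAV of toric rank $r\ge1$ over an algebraically closed field $k$. We use the following description from \cite[3.17, 3.22, 3.23, 4.4, 4.5]{AN}.

There are a lattice $X$ with a form as above, a principally polarized abelian variety $(A,\cM)$, and sheaves $\cO_x\in\operatorname{Pic}^0A$ depending multiplicatively on $x\in X$. The variety $P$ is the quotient by $X$ of a union of toric bundles $Z_\sigma\to A$, one for each cell. For a weight $z=(d,x)$ put
\[
\cM_z=\cM^d\otimes\cO_x,\qquad E_z=H^0(A,\cM_z),\qquad \wR=\bigoplus_zE_z .
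\]
The product $E_z\otimes E_{z'}\to E_{z+z'}$ in $\wR$ is the product on $A$ if $z,z'$ are cellmates, and zero otherwise. The lattice acts on $\wR$ by ring automorphisms $S_y$, with $S_yE_z=E_{T_yz}$. The map $\theta(f)=\sum_{y}S_yf$ identifies the coinvariants of $\wR_d$ with $R_d=H^0(P,\cL^d)$ for $d>0$.

The ring $R=\bigoplus R_d$ acts on $\wR$ by the finite sums
\begin{equation}\label{product}
\theta(f)f'=ff'+\sum_{y\ne0}S_y(f)f',
\end{equation}
and $\theta$ is $R$-linear. We write $E_m,\cM_m$ for $E_{\wt m},\cM_{\wt m}$.
\end{setup}

For a globally generated line bundle $F$ on $A$, let $M_F$ be the kernel of $H^0(F)\otimes\cO_A\to F$. The sign $\equiv$ denotes algebraic equivalence.

\begin{thm}[Jiang--Pareschi, Caucci]\label{abelian}
Let $F_i\equiv\cM^{n_i}$ with $n_i\ge2$, and let $G\equiv\cM^c$ with $c>\sum_{i=1}^l n_i/(n_i-1)$. Then $M_{F_1}\otimes\dots\otimes M_{F_l}\otimes G$ has no higher cohomology.
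\end{thm}

Indeed, the $\mathbb Q$-twist $M_{F_i}\langle x\cM\rangle$ satisfies $IT(0)$ for $x>n_i/(n_i-1)$, and $IT(0)$ is preserved by tensor products of bundles. See \cite[\S8]{JP} and, for arbitrary characteristic, \cite[\S3]{Ca}. The case $l=1$ contains the Koizumi--Sekiguchi theorem: the product $E_z\otimes E_{z'}\to E_{z+z'}$ on $A$ is onto when both degrees are at least $3$. We use this without further mention.

The next lemma is a form of an argument of Kempf \cite{Ke}. It is trivial in characteristic $0$.

\begin{lem}\label{wedge}
Let $0\to M\to V\otimes\cO\to F\to0$ be exact on a projective variety, with $F$ invertible, and let $\cG$ be coherent. If $M^{\otimes j}\otimes F^q\otimes\cG$ has no higher cohomology for $0\le j\le e$ and $q\ge0$, then the same holds with $\bigwedge^jM$ in place of $M^{\otimes j}$.
\end{lem}
\begin{proof}
We prove the vanishing for $\bigwedge^aM\otimes\cG'$, where $\cG'=M^{\otimes j}\otimes F^q\otimes\cG$ and $a+j\le e$, by induction on $a$. Tensor the sequence
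\[\textstyle
0\to\bigwedge^aM\to\bigwedge^aV\otimes\cO\xrightarrow{\ \partial\ }\bigwedge^{a-1}M\otimes F\to0
\]
with $\cG'$. We only need $\partial$ to be onto on sections. Since $H^1(M\otimes\bigwedge^{a-1}M\otimes\cG')=0$, the target is spanned by products $vs$ with $v\in V$ and $s\in H^0(\bigwedge^{a-1}M\otimes\cG')$. Finally, $vs=\partial(v\wedge s)$.
\end{proof}

\section{Normal generation}

Let $W_a\subset R_a$ be the span of the $\theta(E_m)$ for cellular monomials $m$ of degree $a$. The following lemma is the reason for introducing linked splittings.

\begin{lem}\label{key}
Let $a,b\ge3$. If $z$ has a rigid or a linked splitting of type $(a,b)$, then $E_z\subset R_a\wR_b$. If it has a monomially linked one, then $E_z\subset W_a\wR_b$.
\end{lem}
\begin{proof}
We have $E_z=E_{z_1}E_{z_2}$. By \eqref{product} it suffices to prove the inclusion for the weights $z'=T_yz_1+z_2$, where $y\ne0$ and $T_yz_1,z_2\in C(\sigma)$ for some cell $\sigma$. In the rigid case there are none.

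In the linked case we use descending induction on $\dim\tau$. Write $f_i=\mu_i(1,x_i)$ with $\mu_i>1$. Both $\tau$ and $\tau+y$ are faces of $\sigma$. The smallest face $\tau'$ containing them is strictly larger than $\tau$. Put
\begin{align*}
z_1'&=T_yz_1-(0,y),& f_1'&=(\mu_1-1)(1,x_1+y)+(1,x_1),\\
z_2'&=z_2+(0,y),& f_2'&=(\mu_2-1)(1,x_2)+(1,x_2+y).
\end{align*}
Both $f_i'$ have carrier $\tau'$. The differences $z_1'-f_1'=T_y(z_1-f_1)$ and $z_2'-f_2'=z_2-f_2$ lie in $C(\sigma)$. So $z'=z_1'+z_2'$ is linked along $\tau'$, and the induction applies.

If $z_1=\wt(\xi_vm)$ for a cellular monomial with $v\in\tau$, then $z_1'=\wt(\xi_vT_ym)$. Hence the new splitting is again monomially linked.
\end{proof}

\begin{thm}\label{N0}
For $n\ge\max(3,r-1)$ the sheaf $\cL^n$ is normally generated.
\end{thm}
\begin{proof}
We first show that $\wR_{2n}=R_n\wR_n$. Call a weight $z$ of degree $2n$ \emph{bad} if $E_z\not\subset R_n\wR_n$, and call a cellular monomial bad if its weight is. By Lemma \ref{key}, a bad weight has no linked or rigid splitting of type $(n,n)$.

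If $w\ne0$ in \eqref{box}, then $r\ge5$, so $n\ge4$ and $n(n-2)>n+2\ge r+1$. By Lemma \ref{split} such a weight is not bad. Thus every bad weight comes from a bad monomial. A bad monomial has affinely independent support by Lemma \ref{dependent}, and it is not squarefree since $2n>r+1$. By Example \ref{square} it is a translate of a monomial as in Lemma \ref{independent}.

For $m=\prod\xi_{u_i}$ put $\Delta(m)=\sum_{i<j}\|u_i-u_j\|^2$. This function takes finitely many values on cellular monomials of degree $2n$. Suppose bad monomials exist. Choose one with the largest support and, subject to that, with the largest $\Delta$. Factor it as $m=m_1m_2$ by Lemma \ref{independent}. By \eqref{product}, some $m'=(T_ym_1)m_2$ with $y\ne0$ is cellular and bad.

The supports of $m_1$ and $m_2$ share exactly one point. If those of $T_ym_1$ and $m_2$ were disjoint, $m'$ would have larger support than $m$. So $y=b-a$ with $a\in\supp m_1$ and $b\in\supp m_2$. Then the affine spans of $\supp m$ and $\supp m'$ are translates of each other. Both sets are independent, so they have the same size. But
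\[
\Delta(m')-\Delta(m)=n\,(n\|y\|^2-2y\cdot D)>0,
\]
a contradiction.

For $q\ge2$, every weight of degree $(q+1)n$ has a splitting of type $(2n,(q-1)n)$ by Lemma \ref{height}. Hence $\wR_{(q+1)n}=R_n\wR_{qn}$ for all $q\ge1$. Applying $\theta$ finishes the proof.
\end{proof}

\section{Further properties of the embedding}

In this section $V=R_n$.

\subsection{Quadratic equations}

\begin{thm}\label{N1}
For $n\ge\max(15,r-1)$ the homogeneous ideal of $P$ in the embedding by $\cL^n$ is generated by quadrics.
\end{thm}
\begin{proof}
Let $Q$ be the cokernel of the Koszul map $\bigwedge^2V\otimes\wR\to V\otimes\wR$, and let $\mu:Q\to\wR$ be multiplication. We show that $\mu$ is bijective in each total degree $\nu\ge3n$. Taking coinvariants is right exact, so the complex $\bigwedge^2V\otimes R_{\nu-2n}\to V\otimes R_{\nu-n}\to R_\nu$ will be exact. Together with Theorem \ref{N0}, this is the assertion.

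\emph{Step 1: a pairing.} Put $a=\lfloor(n-3)/2\rfloor\ge6$ and $t=n+a$. Then $a(a-2)>2a+6\ge r+1$, $t\ge r+5$ and $2t+3\le 3n$. Lemmas \ref{split} and \ref{key} give
\begin{equation}\label{ideal}
\wR_d=V\wR_{d-n}\quad(d\ge t),\qquad \wR_d=W_n\wR_{d-n}\quad(d\ge2n).
\end{equation}
In particular $\mu$ is onto in degree $\nu$.

In the $\wR$-module $Q$ one has $\mu(\alpha)\alpha'=\mu(\alpha')\alpha$. For $f,f'\in\wR$ of degrees $\ge t$ we can therefore set $\{f,f'\}=f'\alpha$, where $\mu(\alpha)=f$, independently of the choice of $\alpha$. Clearly
\[
\mu\{f,f'\}=ff',\qquad \{fs,f'\}=\{f,sf'\}\quad(s\in\wR).
\]

Consider pairs $(m,z)$, where $m$ is a cellular monomial of degree $t+3$ and $z$ is a weight of degree $\nu-t-3\ge t$. They need not be cellmates. The spaces $\{E_m,E_z\}$ span $Q_\nu$. Indeed, by \eqref{ideal} and the Koszul relations, $Q_\nu$ is spanned by elements $\vartheta\otimes f$ with $\vartheta\in W_n$. By Lemma \ref{height} we may take $f=sf'$, with $s\in E_{m'}$ for a cellular $m'$ of degree $a+3$. Then $\vartheta\otimes f=\{\vartheta s,f'\}$, and $\vartheta s\in\sum E_m$.

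\emph{Step 2: the abelian part.} Let $\zeta=\wt m+z$. We claim that the pairing on $E_m\otimes E_z$ factors, through the product on $A$, by a map $\beta_{m,z}:E_\zeta\to Q$. Write $m=m_0m_1$ with $\deg m_1=3$. By Theorem \ref{abelian} with $l=2$, the kernel of that product is
\[
H^0(M_{\cM_z}\otimes\cM_m)=E_{m_0}\cdot H^0(M_{\cM_z}\otimes\cM_{m_1}).
\]
For $f\in E_{m_0}$ and $\sum s_i\otimes f_i'$ in the last space, $\sum\{fs_i,f_i'\}=\{f,\sum s_if_i'\}=0$. This proves the claim.

\emph{Step 3: exchanges.} Suppose that $\beta_{m,z}\ne0$, that $\xi_u\mid m$, and that $(1,v)\preceq z$ with $v\in X$. Put $m'=m\xi_v/\xi_u$ and $z'=z+(0,u-v)$. Then $m'$ is cellular and $\beta_{m',z'}=\beta_{m,z}$.

To see this, choose $m_1$ divisible by $\xi_u$. Since $\{fs,f'\}=\{f,sf'\}$ is not identically zero, $\wt m_1$ and $z$ are cellmates. Hence $E_{m_1}E_z=E_{m_1\xi_v/\xi_u}E_{z'}$ in $\wR$. Move the cubic factor back to the first argument of the pairing. The result is not zero, so $m'$ is cellular, and the two maps agree.

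\emph{Step 4: a normal form.} Among the pairs with a given $\zeta$ and a given nonzero map $\beta_{m,z}$, choose one with $h(z)+\sum_um_uh(u)$ minimal, where the $m_u$ are the exponents of $m$. This is possible since $B'$ is positive definite. Subject to that, let the simplex $\rho$ of $z$ have the largest dimension.

As $\deg z>r+1$, some vertex $v\in\rho$ has coefficient $>1$ in $z$. If $u\in\supp m$ were not in $\rho$, exchanging $u$ and $v$ would either decrease our function, or preserve it and enlarge $\rho$. So $\supp m\subset\rho$. This means that $\rho$ is the simplex of $\zeta=\sum\zeta_v(1,v)$, and that $m_v<\zeta_v$ for all vertices $v$ of $\rho$.

Any two monomials of degree $t+3$ with these properties are connected by exchanges. Thus for each $\zeta$ there is at most one nonzero map $\beta_\zeta$, and $\mu\beta_\zeta$ is the identity of $E_\zeta$. The images of the $\beta_\zeta$ span $Q_\nu$, so $\mu$ is injective.
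\end{proof}

\subsection{Higher syzygies}

Call a graded $\Sym V$-module $N=\bigoplus_{q\ge0}N_q$ \emph{$p$-linear} if its Koszul complex is exact at $\bigwedge^lV\otimes N_q$ for $0\le l\le p$ and $q\ge1$. Property $N_p$ says that $\bigoplus_qR_{(q+1)n}$ is $p$-linear. We use three standard facts; see \cite{Gr} and \cite[1.8]{La} for this formalism.
\begin{enumerate}
\item[(a)] If $V$ and the $N_q$ have compatible finite filtrations and the associated graded module is $p$-linear, then so is $N$.
\item[(b)] If $N$ is $p$-linear over a space $W$ whose image in $\operatorname{End}N$ lies in that of $V$, then it is $p$-linear over $V$.
\item[(c)] If $0\to M\to V\otimes\cO\to F\to0$ is exact and $H^1(\bigwedge^eM\otimes F^q\otimes\cG)=0$ for $e\le p+1$ and $q\ge0$, then $\bigoplus_qH^0(F^q\otimes\cG)$ is $p$-linear.
\end{enumerate}

\begin{thm}\label{Np}
For $n\ge\min(2r+p+1,\,r+2p+2)$ the sheaf $\cL^n$ has property $N_p$.
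\end{thm}
\begin{proof}
As in the computation of cohomology in \cite{AN}, we work with one cell at a time. Filter $\bigoplus_qR_{(q+1)n}$ by the dimension of the carrier. The graded pieces are sums of modules $N_\sigma$, where $(N_\sigma)_q$ is the sum of the $E_z$ of degree $(q+1)n$ with carrier $\sigma$. An element $\theta(f)$ acts through those $S_yf$ whose weights lie in $C(\sigma)$. By (a), the theorem follows from the next two lemmas.
\end{proof}

In both lemmas $n\ge p+3$, that is, $n>(p+1)n/(n-1)$.

\begin{lem}
If $n\ge r+2p+2$, then $N_\sigma$ is $p$-linear.
\end{lem}
\begin{proof}
Let $\omega$ be the ideal of the boundary of the toric bundle $\pi:Z_\sigma\to A$. Then $(N_\sigma)_q=H^0(\omega\otimes\cL^{(q+1)n})$. By Theorem \ref{N0}, $V$ generates $\cL^n$ on $Z_\sigma$; let $M$ be the kernel bundle. Let $G=M_{F_1}\otimes\dots\otimes M_{F_l}\otimes G_0$, with $F_j\equiv\cM^n$ and $G_0\equiv\cM^c$, $c\in\bZ$. We omit $\pi^*$ and claim that
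\[
H^i(M^{\otimes e}\otimes\omega\otimes\cL^b\otimes G)=0\quad\text{if } i>0,\ \ b\ge r+1+2e-i,\ \ b+c>\tfrac{(e+l)n}{n-1}.
\]
By Lemma \ref{wedge} and (c), this suffices.

Let $e=0$. By toric vanishing and duality, $R^j\pi_*(\omega\otimes\cL^b)$ vanishes unless $j=0$ and $b>0$, or $j=\dim\sigma$ and $b\le0$. It is a sum of line bundles $\equiv\cM^b$. So Theorem \ref{abelian} gives the claim.

Let $e>0$ and $\cF=M^{\otimes(e-1)}\otimes\omega\otimes G$. For $i\ge2$ the claim follows by induction from the sequence defining $M$. For $i=1$ we must show that $V\otimes H^0(\cF\otimes\cL^b)\to H^0(\cF\otimes\cL^{b+n})$ is onto.

View $\xi_v$, for a vertex $v$ of $\sigma$, as the natural map $\cM_{(1,v)}\to\cL$. These maps generate $\cL$. Their Koszul complex and the induction hypothesis, used $n+1$ times, show that the target is the sum of the spaces
\[
U_m=m\cdot H^0(\cF\otimes\cL^{b-1}\otimes\cM_m),\qquad \deg m=n+1,\quad\supp m\subset\sigma .
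\]
Since $n+1>r+1$, we can write $m=\xi_vm'$ with $v$ in the affine span of $\supp m'$. By the claim for $(e-1,l+1)$, the space $U_m$ is spanned by elements $m\cdot fs$, with $f\in E_{m'}$ and $s\in H^0(\cF\otimes\cL^{b-1}\otimes\cM_{(1,v)})$.

Such an element differs from $\theta(f)\cdot\xi_vs$ by terms in the spaces $U_{\xi_vT_ym'}$ with $y\ne0$. By Lemma \ref{angles}(ii), $y$ is orthogonal to the affine span of $\supp m'$. So the support of $\xi_vT_ym'$ has larger dimension than that of $m$. Descending induction on this dimension finishes the proof.
\end{proof}

For the other bound we degenerate $N_\sigma$ until no gluing is left. The subdivision used is the one underlying the displacement rule of Fulton and Sturmfels \cite{FS}.

\begin{lem}
If $n\ge2r+p+1$, then $N_\sigma$ is $p$-linear.
\end{lem}
\begin{proof}
\emph{Step 1: removing the periods.} Fix a linear form $\lambda$ on $X_\bR$ which is injective on $X$. For real $s,t>0$ and $x\in(s+t)\sigma$, consider the decompositions $x=x'+x''$ with $x'\in s\sigma$, $x''\in t\sigma$. They form a polytope with rational edge directions, so exactly one of them minimizes $\lambda(x')$. Call it \emph{optimal}, and put $\ell_{s,t}(x)=\lambda(x')-\lambda(x)/n$.

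Optimality is a condition on the tangent cones of $\sigma$ at $x'/s$ and $x''/t$. So it depends only on the carriers $\tau,\rho$ of these points, and it passes to their faces. By uniqueness, $\tau$ and $\rho$ have no common direction. The function $\ell$ is subadditive in $(s,t,x)$, with equality exactly when the sum of the optimal decompositions is optimal.

If $x$ and $x+ny$ both lie in $n\sigma$, their carriers are translates. Their optimal decompositions for $(s,t)=(1,n-1)$ therefore differ by $(y,(n-1)y)$, and $\ell_{1,n-1}$ takes the same value on them. Thus $\ell_{1,n-1}$ filters $V$, once we discard the weights with no translate in $C(\sigma)$, which act by zero. Filter $(N_\sigma)_q$ by $\ell_{s_q,t_q}$, where
\[
s_q=r+\tfrac12+q,\qquad t_q=n-r-\tfrac12+q(n-1).
\]
Pass to the graded module, and filter it again by $\dim\tau+\dim\rho$.

The pieces are sums of modules $N_{\tau,\rho}$. The $q$-th part of $N_{\tau,\rho}$ is the sum of the $E_{((q+1)n,x)}$ with $x\in s_q\tau^\circ+t_q\rho^\circ$, where $^\circ$ denotes the relative interior. Here $\theta(f)$ acts through the translates of $f$ of weights $(n,x)$ with $x\in\tau+(n-1)\rho$. There is at most one such translate, since a period between two of them would be a common direction of $\tau$ and $\rho$. So by (b) we may replace $V$ by the direct sum of these $E_{(n,x)}$.

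\emph{Step 2: passing to simplices.} Now filter this space and $N_{\tau,\rho}$ by $h(s,x')+h(t,x'')$, and then by the dimensions of the simplices. This reduces us to modules of the same form in which $\tau$ and $\rho$ are simplices of $\cT$.

Write $(s_q,x')=\sum a_u(1,u)$ and $(t_q,x'')=\sum b_v(1,v)$ in terms of their vertices. The module is a direct sum according to the residues $a_u^0,b_v^0\in(0,1]$ of the coefficients modulo $1$. For one summand put $i=s_0-\sum a_u^0$ and $j=t_0-\sum b_v^0$. These are integers, with $i\ge-\frac12$ and $j\ge p-\frac12$. So $i\ge0$ and $j\ge p$.

Let $\cE=\bigoplus_{u\in\tau\cap X}\cM_{(1,u)}$, $\cE'=\bigoplus_{v\in\rho\cap X}\cM_{(1,v)}$, and $\pi:Z=\bP(\cE)\times_A\bP(\cE')\to A$. Our summand is
\[
\bigoplus_{q\ge0}H^0(Z,F^q\otimes\cG),\qquad F=\cO(1,n-1),\quad \cG=\cO(i,j)\otimes\pi^*G,
\]
for some $G\equiv\cM^{n-i-j}$. By (b) we may work over $W=H^0(A,\cE\otimes\cE'^{\otimes(n-1)})$.

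\emph{Step 3: vanishing.} Factor $W\otimes\cO_Z\to F$ by evaluating first on $A$, then on the copies of $\cE'$ one at a time, and last on $\cE$. Let $\Omega,\Omega'$ be the relative cotangent bundles of the two factors. The kernel $M$ is filtered by bundles of three kinds:
\begin{itemize}
\item $\pi^*M_{F'}$ with $F'\equiv\cM^n$;
\item $\Omega'(0,c)$ with $c\ge1$, twisted by line bundles $\equiv\cM^{n-c}$ from $A$;
\item one copy of $\Omega(1,n-1)$.
\end{itemize}
For $e\le p+1$, the bundle $\bigwedge^eM\otimes F^q\otimes\cG$ is therefore filtered by bundles $\pi^*K\otimes\cF$. Here $K$ is a product of exterior powers of the $M_{F'}$, of total order at most $p+1$. On a fiber of $\pi$ the bundle $\cF$ is $\Omega^l(l+i')\boxtimes\mathcal H(j')$, where $i'\ge0$, $j'\ge p$, and $\mathcal H$ is a tensor product of at most $p+1$ bundles which are $1$-regular.

By Bott's formula and \cite[1.8.9]{La}, $\cF$ has no higher direct images. Since $\cE$ and $\cE'$ are sums of line bundles $\equiv\cM$, the sheaf $\pi_*\cF$ is a sum of line bundles $\equiv\cM^c$ with $c\ge n$. By Theorem \ref{abelian}, and Lemma \ref{wedge} applied to each factor of $K$, we get $H^1(K\otimes\pi_*\cF)=0$. Now (c) applies.
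\end{proof}

\section{Examples}

The two examples below, both with $g=r$, prove the lower bound.

\begin{thm}\label{lower}
For all $r\ge1$ and $p\ge0$ one has $n(r,p)\ge\max(p+3,\,r-1+\lfloor p/2\rfloor)$.
\end{thm}

We use \cite[Theorem 1.1]{EGHP}: if a projective scheme has property $N_p$ with $p\ge1$, and meets a linear space of dimension $l\le p$ in a finite scheme, then that finite scheme has length at most $l+1$.

\subsection{A nodal curve}

Take an even integral form $B'$ whose Delaunay decomposition is a triangulation. Let $P$ be the maximally degenerate SQAV with degeneration data $a(x)=s^{B'(x,x)/2}$, in the notation of \cite{AN}. Each $E_z$ then has a generator $e_z$, with $S_ye_z=e_{T_yz}$, and with $e_ze_{z'}=e_{z+z'}$ for cellmates.

An edge $[v_1,v_2]$ gives a rational curve $C\subset P$ with one node. The corresponding quotient $R_C$ of $R$ is the ring of forms $f(t_1,t_2)$ with $f(1,0)=f(0,1)$. So $\cL^2$ is not very ample.

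Let $n\ge3$, and suppose $\cL^n$ is very ample. Then $C$ has degree $n$ and spans a $\bP^{n-1}$. Consider the weights $z$ of degree $n$ whose carrier is an edge other than a translate of $[v_1,v_2]$. Let $\Pi$ be the linear space on which all these $\theta(e_z)$ vanish.

A simplex of positive dimension which is not a translate of $[v_1,v_2]$ contains such an edge, and no second translate of that edge. So one of our sections has no zeros on its stratum. Hence $P\cap\Pi=C$ as sets. A general hyperplane in the span of $C$ is thus a $\bP^{n-2}$ meeting $P$ in exactly $n$ points. So $N_{n-2}$ fails, and $n(r,p)\ge p+3$. This proves Theorem \ref{lower} for $r\le4$.

\subsection{A simplex of volume $r-3$}

Let $r\ge5$ and $\delta=r-3$. The following simplex was found by Erdahl and Rybnikov \cite{ER}; we check directly that it is a Delaunay cell.

In $\bR^{r+1}$, with coordinates $(x_1,\dots,x_{\delta+2},u_1,u_2)$, consider the lattice generated by $\bZ^{r+1}$ and $\frac1\delta(1,\dots,1,-1,-1)$. Identify it with $\bZ\oplus X$, the degree being the sum of the coordinates. On the points of degree $1$ put
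\[
\varphi=\sum x_i(x_i-1)+\tfrac\delta2\sum u_j(u_j-1).
\]
At integer points $\varphi\ge0$, with equality exactly at the coordinate vectors.

At any other lattice point, $x_i\equiv s$ and $u_j\equiv-s$ modulo $1$, with $1/\delta\le s<1$. Write $u_j=l_j-s$. Summing the inequalities $(x_i-s)(x_i-s+1)\ge0$ gives $\varphi\ge\psi(l_1)+\psi(l_2)$, where
\[
\psi(l)=\tfrac\delta2(l-2s)(l-1)+(1-s)(2l-1-s).
\]
This is positive for integers $l\ge1$. For $l=-c\le0$ it exceeds $(c+1)^2-(2c+1)\ge0$. So the coordinate vectors span a Delaunay simplex. It is also a simplex of $\cT$, and we can take $B'$ even and integral. Let $P$, $C$ and $\Pi$ be as above, with $v_1,v_2$ the first two coordinate vectors.

The weight $w=\frac1\delta(\delta-1,\dots,\delta-1,1,1)$ has degree $r-2$. A lattice point with $u_1=0$ is integral. So in any splitting of $w+iv_1+jv_2$, one part is a combination of $v_1,v_2$ with nonnegative integer coefficients. It follows that $R$ has the quotient ring
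\[
R_C\oplus e_w\,k[t_1,t_2],\qquad e_w^2=0 .
\]
It defines a thickening of $C$ inside $P\cap\Pi$. Evaluating the coefficient of $e_w$ at a point of $\bP^1$ gives a tangent vector to $P$ which is not tangent to $C$. The points $(1,0)$ and $(0,1)$ give two independent vectors at the node.

Let $d=\lfloor p/2\rfloor$ and $n=r-2+d$. In view of the first example we may assume $n\ge p+3$. In degree $n$ the coefficient of $e_w$ is a form of degree $d$. Its values at $(1,0)$, $(0,1)$ and $d$ further points satisfy a linear relation with nonzero coefficients. Combining the two terms at the node, we obtain $d+1$ nonzero tangent vectors at distinct points of $P$. They form a subscheme of length $2d+2$ which imposes at most $2d+1$ conditions on $H^0(P,\cL^n)$.

If $d=0$, this shows that $\cL^n$ is not very ample. If $d>0$ and $\cL^n$ is very ample, the subscheme spans a subspace of $\Pi$ of dimension at most $2d\le p<n-1$. This subspace does not contain $C$, so it meets $P$ in a finite scheme, of length at least $2d+2$. In either case $N_p$ fails, and Theorem \ref{lower} is proved.

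\end{document}
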